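\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Homeo}{\mathrm{Homeo}^+(S^1)}
\newcommand{\Prob}{\mathcal M^1}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{center}
{\LARGE\bf A sharp extension criterion for circle\\[0.5ex] actions of co-amenable subgroups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $\iota:H\to G$ be a continuous homomorphism of locally compact second countable groups. This paper gives a cohomological criterion for actions of $H$ on the circle to come from $G$. When $H$ is a lattice in $G$, Burger \cite{Bu} proved that the strongly proximal factor of a minimal unbounded action extends to $G$ exactly when its real bounded Euler class does. We strengthen this theorem in three ways at once. The image of $\iota$ need only be co-amenable. The Euler class may be replaced by a linear combination of the classes of several disjoint actions. Finally, this combination need only lie within an explicit, optimal distance of a class coming from $G$.

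Throughout, an action on the circle is a continuous homomorphism $\rho:H\to\Homeo$, and $e(\rho)\in H^2_{bc}(H,\R)$ is its real bounded Euler class. We say that $\rho_0$ is a \emph{quotient of degree $k\ge1$} of $\rho$ if there is an equivariant continuous map of degree $k$, with non-decreasing lift, from the circle of $\rho$ to that of $\rho_0$. For $k=1$ this is a continuous semi-conjugacy. If $\rho$ preserves a probability measure, then $e(\rho)=0$. Otherwise $\rho$ is called \emph{non-elementary}, and by Margulis \cite{Ma} and Ghys \cite{Gh} it has a quotient $\rho_{sp}$ which is minimal and strongly proximal: every proper closed arc can be moved into every non-empty open arc.

A subgroup $L<G$, closed or not, is \emph{co-amenable} if every continuous affine $G$-action on a compact convex set with an $L$-fixed point has a $G$-fixed point \cite{Ey}. Lattices, dense subgroups and normal subgroups with amenable quotient are co-amenable, and the property is transitive. Burger's proof uses the fact that a lattice is doubly ergodic on the Poisson boundary of $G$. Co-amenable subgroups need not even be ergodic there, and one has to allow for a semi-conjugacy in the conclusion.

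\begin{example}\label{ex}
Let $\Gamma=\langle s,t\rangle<\mathrm{PSL}(2,\R)$ be a free lattice of rank two and $H=\langle s^kts^{-k}:k\ge0\rangle$. The cosets $s^{-k}H$, $0\le k<N$, form F{\o}lner sets in $\Gamma/H$, so $H$ is co-amenable in $\mathrm{PSL}(2,\R)$. No reduced word of $H$ begins with $s^{-1}$, so its limit set is a Cantor set. Collapsing the gaps gives a minimal strongly proximal action of $H$ whose Euler class extends to $\mathrm{PSL}(2,\R)$. This action is a quotient of the restriction of the standard action, but is not itself the restriction of any action of $\mathrm{PSL}(2,\R)$.
\end{example}

Following Furstenberg, two minimal actions are \emph{disjoint} if the diagonal action on $S^1\times S^1$ is minimal. Put
\[
V=\iota^*H^2_{bc}(G,\R)\subset H^2_{bc}(H,\R),
\]
and measure distances in the canonical norm. We prove:

\begin{theorem}\label{main}
Let $\iota:H\to G$ be a continuous homomorphism of locally compact second countable groups with co-amenable image. Let $\rho_1,\dots,\rho_n$, $n\ge1$, be pairwise disjoint, minimal, strongly proximal actions of $H$ on the circle. The following conditions are equivalent.
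\begin{itemize}
\item[\rm1)] There are real numbers $a_1,\dots,a_n>0$ such that
\[
\dist\Big(\sum_{i=1}^n a_i\,e(\rho_i),\,V\Big)<\frac12\min_i a_i .
\]
\item[\rm2)] $e(\rho_1)+\dots+e(\rho_n)\in V$.
\item[\rm3)] There is a continuous orientation preserving action of $G$ on a disjoint union of $n$ circles such that $\iota(H)$ preserves each circle, and $\rho_i$ is a quotient of degree one of the action of $H$ on the $i$-th circle.
\end{itemize}
If $G/\overline{\iota(H)}$ has a finite invariant measure, the quotient maps in {\rm3)} can be taken to be conjugacies.
\end{theorem}

For a single action the disjointness hypothesis is empty, and we get a dichotomy.

\begin{corollary}\label{one}
Let $\iota$ be as above and let $\rho$ be a non-elementary action of $H$. If $\rho_{sp}$ is a quotient of degree one of $\pi\circ\iota$ for some action $\pi:G\to\Homeo$, then $e(\rho)\in V$. In all other cases
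\[
\dist(e(\rho),V)=\|e(\rho)\|>0 .
\]
If $\iota(H)$ is a lattice or is dense, the first case occurs if and only if $\rho_{sp}=\pi\circ\iota$ for some action $\pi$ of $G$.
\end{corollary}

This contains \cite[Thm.~1.2]{Bu}. For one action of a lattice, the distance formula can also be read off from \cite[Thm.~4.5]{Bu} by taking the sign of a boundary cocycle. That argument does not apply to co-amenable subgroups or to several actions.

Burger applied his criterion when $\iota^*$ is onto, and so recovered rigidity theorems of Ghys, Witte--Zimmer, Navas and Bader--Furman--Shaker. Theorem \ref{main} gives information when there is a cokernel. Say that $\rho$ \emph{virtually extends} if it is a quotient of degree one of $\pi\circ\iota$, where $\pi$ is an action of an open subgroup of finite index in $G$ containing $\iota(H)$.

\begin{corollary}\label{coker}
Let $\iota$ be as above. In any family of pairwise disjoint minimal strongly proximal actions of $H$, the Euler classes of those that do not virtually extend are linearly independent modulo $V$. In particular, if $V$ has finite codimension $d$, all but at most $d$ members of the family virtually extend.
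\end{corollary}

The next result describes the actions that fail to be disjoint. Its first part is an elementary fact of topological dynamics for which we claim no novelty.

\begin{theorem}\label{ell1}
Consider the minimal strongly proximal actions of a locally compact second countable group on the circle.
\begin{itemize}
\item[\rm1)] Non-disjointness is an equivalence relation. Equivalent actions are conjugate by a homeomorphism between invariant dense $G_\delta$-subsets of the two circles.
\item[\rm2)] Let $C_1,\dots,C_m$ be distinct equivalence classes, and let $\alpha_l$ be a real linear combination of Euler classes of actions in $C_l$. Then
\[
\|\alpha_1+\dots+\alpha_m\|=\|\alpha_1\|+\dots+\|\alpha_m\| .
\]
\end{itemize}
\end{theorem}

Burger asks in \cite[Rem.~1.4]{Bu} for the linear relations between these Euler classes and for their dynamical meaning. Theorem \ref{ell1} is a partial answer: all relations are generated by relations between actions that are conjugate off meagre sets. We do not determine the relations within one equivalence class.

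\begin{remark}\label{sharp}
Theorem \ref{main} becomes false after any of the following changes (see Section 5):

(1) allowing equality in condition 1);

(2) assuming that $\iota^*$ is an isometric isomorphism in degree two, in place of co-amenability;

(3) assuming that the $e(\rho_i)$ are linearly independent, in place of disjointness.
\end{remark}

The main tool is Theorem \ref{transfer}, which says that the boundary cocycles of a class $\kappa$ and of $\iota^*\kappa$ can each be obtained from the other by averaging the variables independently. In particular $\iota^*$ is isometric in degree two. This consequence is known for closed co-amenable subgroups \cite[\S8.6]{Mo} and for epimorphisms of discrete groups \cite{Hu}, but by Remark \ref{sharp}~(2) it is not enough here. Among related results, Bader, Furman and Shaker \cite[Lemma 3.16]{BFS} extend actions from dense subgroups under a non-cohomological hypothesis, and Savini \cite{Sa} develops the bounded Euler class for measurable cocycles.

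\section{Boundaries and averaging maps}

Fix a symmetric probability measure $\mu$ on $G$ equivalent to Haar measure, and let $(B,\nu)$, also written $B_G$, be its Poisson boundary. We do the same for every other group that occurs. The Poisson transform of $F\in L^\infty(B^m)$ is the bounded continuous function
\[
\widehat F(g_1,\dots,g_m)=\int F\,d(g_1\nu)\cdots d(g_m\nu).
\]
We use the following standard facts.

\begin{itemize}
\item[(B1)] Let $X_1,X_2,\dots$ be independent with law $\mu$, and $w_p=X_1\cdots X_p$. The boundary point $\xi\in B$ of the walk is a function of the $X_i$, and its conditional law given $X_1,\dots,X_p$ is $w_p\nu$. By martingale convergence, $\sup_g\nu(gE)=1$ whenever $\nu(E)>0$.
\item[(B2)] Every equivariant measurable map from $B^2$ to a separable continuous unitary $G$-module is essentially constant \cite{Ka}.
\item[(B3)] The action on $B$ is amenable \cite{Zi}. Thus there is an equivariant measurable map from $B$ to the probability measures $\Prob(K)$ on any compact metrizable $G$-space $K$. There are also measurable families $(\lambda_j^x)_{x\in B}$ of absolutely continuous probability measures on $G$ with $\int\|g\lambda_j^x-\lambda_j^{gx}\|\,d\nu(x)\to0$ for each $g\in G$ \cite[Ch.~3]{AR}.
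\item[(B4)] The map $c\mapsto[\widehat c\,]$ is an isometric isomorphism from the space of invariant alternating cocycles in $L^\infty(B^3)$ onto $H^2_{bc}(G,\R)$. Its inverse is induced by any bounded equivariant morphism of complexes $L^\infty(G^{\bullet+1})\to L^\infty(B^{\bullet+1})$ that preserves constants and alternation \cite[\S\S7.2, 7.5]{Mo}. We call $c$ the \emph{boundary cocycle} of its class.
\end{itemize}

Let $X,Y$ be standard measure spaces. A \emph{Markov operator} $T:L^\infty(Y)\to L^\infty(X)$ is a positive, unital, weak-$*$ continuous linear map. Its tensor powers $T^{\otimes m}:L^\infty(Y^m)\to L^\infty(X^m)$ are Markov operators. Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. An \emph{averaging map from $Y$ to $X$} is a family of maps
\[
R:L^\infty(Y^m)\to L^\infty(X^m),\qquad RF=\lim_{\mathcal U}T_j^{\otimes m}F\qquad(m\ge1),
\]
where $(T_j)$ is a sequence of Markov operators and the limit is weak-$*$. Such an $R$ is positive and unital, hence contracting, and commutes with permutations of the variables. The tensor product is jointly weak-$*$ continuous on bounded sets, so
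\begin{equation}\label{tensor}
R(F\otimes F')=RF\otimes RF' .
\end{equation}
In particular $R$ commutes with adding dummy variables and with the coboundary $d$. It need not be weak-$*$ continuous.

The operators $\Lambda_jf(x)=\int f\,d\lambda_j^x$ define an averaging map $\Lambda_G$ from $G$ to $B_G$, which is $G$-equivariant by (B3). By (B4), it sends an invariant alternating cocycle on $G^3$ to the boundary cocycle of its class.

\begin{theorem}\label{transfer}
Let $\iota:H\to G$ have co-amenable image, let $\kappa\in H^2_{bc}(G,\R)$, and let $c_G,c_H$ be the boundary cocycles of $\kappa$ and $\iota^*\kappa$.
\begin{itemize}
\item[\rm1)] There is an $H$-equivariant averaging map $R$ from $B_G$ to $B_H$ which sends every $\iota(H)$-invariant alternating cocycle $u\in L^\infty(B_G^3)$ to the boundary cocycle of $[\widehat u\circ\iota]$. In particular $Rc_G=c_H$.
\item[\rm2)] There is an averaging map $Q$ from $B_H$ to $B_G$ with $Qc_H=c_G$.
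\end{itemize}
Consequently $\|c_G\|=\|c_H\|$.
\end{theorem}

No equivariance is claimed for $Q$. Co-amenability will be used only through the following lemma.

\begin{lemma}\label{constant}
If $F\in L^\infty(B_G^2)$ is invariant under a co-amenable subgroup, then there are $g_j\in G$ such that $g_jF$ converges weak-$*$ to a constant.
\end{lemma}

\begin{proof}
The weak-$*$ closure $Z$ of $GF$ is a compact metrizable $G$-space. The subgroup fixes $\delta_F\in\Prob(Z)$, so $Z$ carries a $G$-invariant probability measure $m$. The inclusion $Z\subset L^2(B^2)$ is Borel and bounded. It therefore defines a $G$-invariant $\Theta\in L^\infty(Z\times B^2)$ with $\Theta(z,\cdot,\cdot)=z$ for almost every $z$. The map $(x,y)\mapsto\Theta(\cdot,x,y)\in L^2(Z,m)$ is equivariant, hence constant by (B2). Thus almost every $z\in Z$ is a constant function.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
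For 1), take $RF=\Lambda_H(\widehat F\circ\iota)$.

For 2), let $\mathcal C\subset L^\infty(B_G^3)$ be the weak-$*$ closure of the set of all $T^{\otimes3}c_H$, where $T:L^\infty(B_H)\to L^\infty(B_G)$ is Markov. The set $\mathcal C$ is $G$-invariant and metrizable, and we must show that $c_G\in\mathcal C$. Since $T^{\otimes3}$ is weak-$*$ continuous, this assertion is stable under composition of homomorphisms. Factoring $\iota$ through $\overline{\iota(H)}$, we are left with two cases. Write $k_G=\widehat c_G$ and $k_H=\widehat c_H$, so that
\begin{equation}\label{beta}
k_G\circ\iota-k_H=d\beta
\end{equation}
for a bounded continuous alternating $H$-invariant function $\beta$ on $H^2$.

\medskip\noindent
\emph{Case 1: $H$ is a closed co-amenable subgroup.}
Choose a Borel map $r:G\to H$ with $r(hg)=hr(g)$. Up to sign, $k_G-k_G\circ r$ is the coboundary of the $H$-invariant function
\[
(g,g')\mapsto k_G(g,r(g),r(g'))-k_G(g,g',r(g')).
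\]
With \eqref{beta}, this gives $k_H\circ r=k_G-d\gamma$ for a bounded $H$-invariant Borel function $\gamma$ on $G^2$, which we may take alternating. Each $f\mapsto\Lambda_j(\widehat f\circ r)$ is Markov, so
\[
c_G-d\Lambda_G\gamma=\Lambda_G(k_H\circ r)\in\mathcal C .
\]
By Lemma \ref{constant}, some translates $g_j\Lambda_G\gamma$ converge to a constant, which is $0$ by alternation. Since $c_G$ and $\mathcal C$ are $G$-invariant, $c_G\in\mathcal C$.

\medskip\noindent
\emph{Case 2: $\iota(H)$ is dense.}
We use a finite-time version of the bilateral path argument of \cite{Ka}. Choose Borel maps $q_j:G\to H$ with $\iota(q_j(g))\to g$ for all $g$. Let $\mu_j$ be the average of the laws of $(g,q_j(g))$ and $(g,q_j(g^{-1})^{-1})$, where $g$ has law $\mu$. This is a symmetric probability measure on $G\times H$ with first marginal $\mu$.

Let $Z_i=(X_i,Y_i)$ be independent with law $\mu_j$. Define $w_p$ and $\xi$ as in (B1), put $v_p=Y_1\cdots Y_p$, and denote independent copies by primes. Consider the Markov operators
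\[
T_{N,j}f=\E\Big[\frac1N\sum_{p=1}^N\widehat f(v_p)\,\Big|\,\xi\Big],\qquad f\in L^\infty(B_H).
\]
By \eqref{beta}, $T_{N,j}^{\otimes3}c_H=c_{N,j}-d\beta_{N,j}$, where
\begin{align*}
c_{N,j}&=\E\Big[N^{-3}\sum_{p,q,r\le N}k_G(\iota v_p,\iota v'_q,\iota v''_r)\,\Big|\,\xi,\xi',\xi''\Big],\\
\beta_{N,j}&=\E\Big[N^{-2}\sum_{p,q\le N}\beta(v_p,v'_q)\,\Big|\,\xi,\xi'\Big].
\end{align*}
As $j\to\infty$, the law of $(X_i,\iota Y_i)$ tends to that of $(X_i,X_i)$. Since $k_G$ is bounded and continuous, for fixed $p,q,r$ we get
\[
\E\,\big|k_G(\iota v_p,\iota v'_q,\iota v''_r)-k_G(w_p,w'_q,w''_r)\big|\to0 .
\]
By (B1), $k_G(w_p,w'_q,w''_r)\to c_G(\xi,\xi',\xi'')$ in $L^1$ as $p,q,r\to\infty$. Hence $c_{N,j(N)}\to c_G$ in $L^1$ for a suitable sequence $j(N)$. It remains to prove that $\beta_{N,j}\to0$ weak-$*$ as $N\to\infty$, uniformly in $j$.

Since $\beta_{N,j}$ is alternating and bounded by $\|\beta\|_\infty$, it suffices to test it against $\Phi\in L^2(B_G^2)$ of mean zero. Let $\Phi_s$ be the conditional expectation of $\Phi(\xi,\xi')$ given $X_1,\dots,X_s,X_1',\dots,X'_s$. Then $\delta_s=\|\Phi(\xi,\xi')-\Phi_s\|_2$ does not depend on $j$ and tends to $0$.

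Fix $\ell$, and let $s\le p,q\le N$ with $p+q=\ell$. By symmetry, the sequence
\[
(Z_p^{-1},\dots,Z_1^{-1},Z'_1,\dots,Z'_q)
\]
has law $\mu_j^{\ell}$. As a function of this sequence, $\beta(v_p,v'_q)=\beta(1,v_p^{-1}v'_q)$ does not depend on $p$, because $v_p^{-1}v_q'$ is the product of all the $H$-components. On the other hand, $\Phi_s$ becomes a function $\Phi^{(p)}\in L^2(\mu_j^\ell)$ of the entries $p-s+1,\dots,p+s$, with mean zero and norm at most $\|\Phi\|_2$. The functions $\Phi^{(p)},\Phi^{(p')}$ are orthogonal when $|p-p'|\ge2s$. So their sum over the admissible $p$ has norm at most $2\sqrt{sN}\,\|\Phi\|_2$. We sum over $\ell\le2N$ and bound trivially the terms with $p<s$ or $q<s$. This gives
\[
|\langle\beta_{N,j},\Phi\rangle|\le\|\beta\|_\infty\Big(\delta_s+\big(2s/N+4\sqrt{s/N}\,\big)\|\Phi\|_2\Big).
\]
Let $N\to\infty$ and then $s\to\infty$.
\end{proof}

\section{Products of actions on the circle}

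Let $o:(S^1)^3\to\{-1,0,1\}$ be the orientation cocycle. For a map $\varphi$ with values in $S^1$, write $o_\varphi(x,y,z)=o(\varphi(x),\varphi(y),\varphi(z))$. We take the following facts from \cite{Bu}.

\begin{itemize}
\item[(C1)] For any action $\rho$ and any $\lambda\in\Prob(S^1)$, the class $-2e(\rho)$ is represented by $(h_0,h_1,h_2)\mapsto\int o\,d(h_0\lambda)\,d(h_1\lambda)\,d(h_2\lambda)$. If $\rho_0$ is a quotient of degree $k$ of $\rho$, then $e(\rho_0)=k\,e(\rho)$. These are \cite[Lemmas 4.2, 4.3]{Bu}. The first is stated there for a Dirac mass, and changing $\lambda$ adds a bounded coboundary. The second is stated for coverings, and its proof applies to any continuous non-decreasing lift.
\item[(C2)] If $\rho$ is minimal and strongly proximal, there is a unique equivariant measurable map $B_H\to\Prob(S^1)$, and it has the form $x\mapsto\delta_{\varphi(x)}$. This is a theorem of Bader and Furman \cite[Thm.~2.1]{Bu}; uniqueness follows by averaging two such maps. The law of $\varphi$ is atomless by double ergodicity. The boundary cocycle of $-2e(\rho)$ is $o_\varphi$, so $\|e(\rho)\|=\frac12$. Two such actions with the same class are conjugate \cite[Prop.~4.1, Thm.~4.5]{Bu}.
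\item[(C3)] If $\varphi,\psi:B\to S^1$ have atomless laws of full support and $o_\varphi=o_\psi$ almost everywhere, then $\psi=f\circ\varphi$ almost everywhere for a unique $f\in\Homeo$ \cite[Lemma 4.13]{Bu}.
\end{itemize}

In this section $\rho_1,\dots,\rho_n$ are minimal strongly proximal actions of $H$. Their boundary maps form a map $\varphi=(\varphi_1,\dots,\varphi_n):B_H\to\T^n=(S^1)^n$. Let $K$ be the support of its law.

\begin{lemma}\label{minimal}
The set $K$ is the unique minimal set in $\T^n$. If $K=\T^n$, every product of proper closed arcs can be moved into every non-empty open subset of $\T^n$.
\end{lemma}

\begin{proof}
Let $K'$ be closed, invariant and non-empty. By (B3) there is an equivariant map $B_H\to\Prob(K')$. Its marginals are $\delta_{\varphi_i}$ by (C2), so it equals $\delta_\varphi$ and $K\subset K'$.

By double ergodicity, almost every pair $(\varphi(x),\varphi(y))$ has a dense orbit in $K\times K$. If $K=\T^n$, choose such a pair $(s,t)$ for which the box $\prod_i(s_i,t_i)$ contains the given product. Then move $(s,t)$ close to the corners of a small box inside the given open set.
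\end{proof}

\begin{proposition}\label{joint}
If the $\rho_i$ are pairwise disjoint, then $K=\T^n$.
\end{proposition}

\begin{proof}
We may assume that $n\ge3$ and, by induction, that $K$ projects onto every product of $n-1$ of the circles. Suppose that $K$ misses a product $U_1\times\dots\times U_n$ of non-empty open arcs. By Lemma \ref{minimal} for $\rho_2,\dots,\rho_n$, there are $h_m\in H$ such that $S^1\setminus h_mU_i$ shrinks to a point $z_i$ for each $i\ge2$. Pick $s_m\in h_mU_1$; we may assume $s_m\to z_1$.

Given $y_i\ne z_i$ for $i\ge3$, choose $t_m$ with $(s_m,t_m,y_3,\dots,y_n)\in K$. For large $m$ we have $y_i\in h_mU_i$ for all $i\ge3$, hence $t_m\notin h_mU_2$. Thus $t_m\to z_2$. It follows that $K\supset\{(z_1,z_2)\}\times\T^{n-2}$. Since $\rho_1,\rho_2$ are disjoint, $K=\T^n$, a contradiction.
\end{proof}

\begin{proposition}\label{classes}
Non-disjointness is an equivalence relation on $\{1,\dots,n\}$. Let $K_C$ be the projection of $K$ to the circles of a class $C$. Then $K=\prod_CK_C$. Moreover, $K_C$ has an invariant dense $G_\delta$-subset which every coordinate projection maps homeomorphically onto a dense $G_\delta$-subset of $S^1$.
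\end{proposition}

\begin{proof}
Let $p_i:K\to S^1$ be the projections. Then $\rho_i,\rho_j$ are not disjoint if and only if
\begin{equation}\label{star}
\text{for each open $W\ne\emptyset$ there is an open $U\ne\emptyset$ with }p_i^{-1}(U)\subset p_j^{-1}(W).
\end{equation}
Indeed, if $(p_i,p_j)(K)$ misses an open box $U_i\times U_j$, choose $h$ with $h(S^1\setminus U_j)\subset W$ and take $U=hU_i$. The converse is clear. Non-disjointness is symmetric and \eqref{star} is reflexive and transitive, which proves the first assertion.

Let $i,j\in C$ and $\delta>0$. The set of $s\in S^1$ with $\operatorname{diam}p_j(p_i^{-1}(s))<\delta$ is open. It is also dense: given an open $O\neq\emptyset$, two applications of \eqref{star} give $p_i^{-1}(U)\subset p_j^{-1}(W)\subset p_i^{-1}(O)$ with $\operatorname{diam}W<\delta$, and then $U\subset O$. By Baire's theorem, the $i$-th projection of $K_C$ has a one-point fibre. The union of these fibres is an invariant $G_\delta$-set, dense by minimality. Since the projections are closed maps, the intersection of these sets over $i\in C$ is as required.

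It follows that, for any $i\in C$, every non-empty open subset of $K_C$ contains the full preimage of an open arc under the $i$-th projection. Applying Proposition \ref{joint} to one index from each class, we see that $K$ is dense in $\prod_C K_C$.
\end{proof}

\section{Cocycles close to a sum of orientation cocycles}

Fix $a_1,\dots,a_n>0$, put $a=\min a_i$ and $A=\sum a_i$, and fix $0\le\varepsilon<a$.

\begin{definition}
Let $X$ be a standard probability space and $c\in L^\infty(X^3)$. A \emph{coordinate system} for $c$ is a measurable map $\psi=(\psi_1,\dots,\psi_n):X\to\T^n$ such that each $\psi_i$ has atomless law and
\[
\Big\|c-\sum_i a_i\,o_{\psi_i}\Big\|_\infty\le\varepsilon .
\]
It is \emph{full} if the law of $\psi$ has support $\T^n$.
\end{definition}

This section is devoted to the following result.

\begin{theorem}\label{coord}
Let $c_G,c_H,R$ be as in Theorem \ref{transfer}. If $c_H$ has a full coordinate system $\varphi$, then $c_G$ has a full coordinate system $\psi$, and the cocycles $Ro_{\psi_i}$ are a permutation of the $o_{\varphi_i}$.
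\end{theorem}

\subsection{Uniqueness of coordinates}

Call a triple \emph{coherent} for $\psi$ if all the $o_{\psi_i}$ equal $1$ on it. Almost everywhere, $c\ge A-\varepsilon$ on coherent triples and $c\le A-2a+\varepsilon$ on the others. So, up to a null set,
\begin{equation}\label{coherent}
\{\text{coherent triples}\}=\{c>A-a\},
\end{equation}
whatever the coordinate system. The proof of the next lemma follows the ultrafilter proof of Arrow's impossibility theorem \cite{KS}.

\begin{lemma}\label{unique}
If $\psi,\psi'$ are coordinate systems for $c$ and $\psi$ is full, then the $o_{\psi_i}$ are distinct and the $o_{\psi'_i}$ are a permutation of them.
\end{lemma}

\begin{proof}
Suppose that $v=o_{\psi'_l}$ differs from every $o_{\psi_i}$ on a non-null set. Take a typical sequence of independent points of $X$ and identify it with its image $D\subset\T^n$ under $\psi$. Then $D$ is dense, and distinct points of $D$ differ in every coordinate. On triples of distinct points of $D$, the function $v$ is an alternating cocycle with values $\pm1$. It equals $1$ on coherent triples, by \eqref{coherent}, and it differs somewhere from the orientation of each coordinate.

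Fix $p\in D$ and cut each circle at $p_i$, so that $D\setminus\{p\}$ is dense in $(0,1)^n$. Put $f(x,y)=v(p,x,y)$ and $S(x,y)=\{i:x_i<y_i\}$. Write $x<y$ if $S(x,y)=\{1,\dots,n\}$; in that case $f(x,y)=1$. The cocycle identity reads
\begin{equation}\label{cocycle}
v(x,y,z)=f(x,y)+f(y,z)+f(z,x).
\end{equation}
If $y<z$ and $S(x,y)=S(x,z)$, then $(x,y,z)$ is coherent, and \eqref{cocycle} gives $f(x,y)=f(x,z)$. By density, any $y,y'$ with $S(x,y)=S(x,y')$ admit a common such $z$. Thus $f(x,y)$ depends only on $x$ and $S(x,y)$. By antisymmetry it also depends only on $y$ and $S(x,y)$. Given $x,x'$ and $S$, there is $y$ with $S(x,y)=S(x',y)=S$. Therefore
\[
f(x,y)=2m(S(x,y))-1
\]
for a $\{0,1\}$-valued function $m$ on subsets of $\{1,\dots,n\}$, with $m(\emptyset)=0$.

Let $S_1,S_2,S_3$ partition $\{1,\dots,n\}$, empty parts being allowed. Choose $x,y,z$ with $x_i<y_i<z_i$ on $S_1$, with $y_i<z_i<x_i$ on $S_2$, and with $z_i<x_i<y_i$ on $S_3$. This triple is coherent, and $S(x,z)=S_1$, $S(y,x)=S_2$, $S(z,y)=S_3$. So \eqref{cocycle} gives $m(S_1)+m(S_2)+m(S_3)=1$. Hence $m$ is an additive probability with values in $\{0,1\}$, that is, the Dirac mass at some $i$. Then $v$ is the orientation of the $i$-th coordinate on $D$, a contradiction.

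Thus each $o_{\psi'_l}$ is one of the $o_{\psi_i}$. By fullness, for each $i$ there is a non-null set of triples on which $o_{\psi_i}$ alone is negative. So the $o_{\psi_i}$ are distinct, and by \eqref{coherent} none can be missing among the $o_{\psi'_l}$.
\end{proof}

\subsection{Step 1: transporting coordinates}

For a measurable map $\theta:X\to\Prob(S^1)$ put $o_\theta(x,y,z)=\int o\,d\theta_x\,d\theta_y\,d\theta_z$. The next lemma is a compactness statement of the kind used for limits of partial orders \cite{Ja}.

\begin{lemma}\label{kernel}
Let $R$ be an averaging map between standard probability spaces, from $Y$ to $X$, and let $\varphi:Y\to S^1$ have atomless law. Then $Ro_\varphi=o_\theta$ for some $\theta:X\to\Prob(S^1)$ whose barycentre is Lebesgue measure.
\end{lemma}

\begin{proof}
Let $(T_j)$ define $R$. There are measurable maps $\theta^j:X\to\Prob(S^1)$ with $T_j(f\circ\varphi)(x)=\int f\,d\theta^j_x$ for bounded Borel $f$. By a monotone class argument, $T_j^{\otimes3}o_\varphi=o_{\theta^j}$. The barycentre $m_j$ of $\theta^j$ is absolutely continuous with respect to the law of $\varphi$, hence atomless. The map $s\mapsto m_j([0,s))\bmod1$ sends $m_j$ to Lebesgue measure and preserves the orientation of $m_j^3$-almost every triple. Pushing $\theta^j$ forward by this map leaves $o_{\theta^j}$ unchanged, so we may assume that every $m_j$ is Lebesgue measure.

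Define $\theta$ by $\int f\,d\theta_x=\lim_{\mathcal U}\int f\,d\theta_x^j$ for $f\in C(S^1)$, the limit being weak-$*$ in $L^\infty(X)$. Its barycentre is Lebesgue measure. The operators $F\mapsto\int F\,d\theta^j_x\,d\theta^j_y\,d\theta^j_z$, and the corresponding operator for $\theta$, are contractions $L^1((S^1)^3)\to L^1(X^3)$. Along $\mathcal U$ the former converge weakly to the latter on tensor products of continuous functions. By density they do so on every $F$, in particular on $o$.
\end{proof}

\begin{lemma}\label{transport}
Let $c\in L^\infty(Y^3)$ be alternating, with a coordinate system $\varphi$. Let $R$ be an averaging map from $Y$ to the Poisson boundary $B$ of a group. Suppose that $Rc$ is invariant under that group and that $\|Rc\|=\|c\|\ge A-\varepsilon$. Then $Rc$ has a coordinate system $\psi$ with $o_{\psi_i}=Ro_{\varphi_i}$ for all $i$.
\end{lemma}

\begin{proof}
Put $M=\|c\|$ and fix $i$. Where $o_{\varphi_i}=-1$ we have $c\le A-2a+\varepsilon\le M-2(a-\varepsilon)$. Hence $(a-\varepsilon)(1-o_{\varphi_i})\le M-c$ almost everywhere. Write $Ro_{\varphi_i}=o_\theta$ as in Lemma \ref{kernel}. Then
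\[
(a-\varepsilon)(1-o_\theta)\le M-Rc .
\]
For $\delta>0$ the set $\{Rc>M-\delta\}$ is invariant, and it is non-null because $Rc$ is alternating. By (B1) it meets $E^3$ in positive measure for every non-null $E\subset B$. So $o_\theta$ has essential supremum $1$ on every such $E^3$.

Suppose that $\theta_x$ is not almost surely a Dirac mass. Then there are disjoint closed arcs $I,J$, a number $\delta>0$ and a non-null set $E$ with $\theta_x(I),\theta_x(J)\ge\delta$ for $x\in E$. If $s_1,s_2,s_3\in I$ and $t_1,t_2,t_3\in J$, the numbers
\[
o(s_1,s_2,t_3),\qquad o(t_1,s_2,s_3),\qquad o(s_1,t_2,s_3)
\]
cannot all equal $1$, as this would mean $s_1<s_2<s_3<s_1$ in $I$. For $x_1,x_2,x_3\in E$, choose the six points independently, with $s_l$ and $t_l$ of law $\theta_{x_l}$. Each of the three numbers has expectation $o_\theta(x_1,x_2,x_3)$. Hence $3(1-o_\theta)\ge\delta^6$ on $E^3$, a contradiction.

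Thus $\theta_x=\delta_{\psi_i(x)}$, where the law of $\psi_i$ is Lebesgue measure. The required norm inequality holds because $R$ is a contraction.
\end{proof}

We now assume the hypotheses of Theorem \ref{coord}. Since $\varphi$ is full, $\|c_G\|=\|c_H\|\ge A-\varepsilon$. Lemma \ref{transport}, applied to the map $Q$ of Theorem \ref{transfer}, gives a coordinate system $\psi$ for $c_G$. For every $g\in G$, the map $\psi\circ g$ is again a coordinate system for $c_G$. We apply Lemma \ref{transport} to it and to $R$, and compare the result with $\varphi$ by Lemma \ref{unique}. This gives a permutation $\sigma_g$ such that
\begin{equation}\label{back}
R\,o_{\psi_i\circ g}=o_{\varphi_{\sigma_g(i)}},\qquad 1\le i\le n .
\end{equation}
It remains to show that $\psi$ is full. This is not automatic, because supports can shrink in a weak limit.

\subsection{Step 2: full support}

Call a measurable set $E\subset B_G$ \emph{negligible} if $R1_E=0$. The negligible sets form an $\iota(H)$-invariant ideal which contains the null sets and does not contain $B_G$.

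\begin{lemma}\label{product}
Let $I_1,\dots,I_n$ be open arcs and $g\in G$. If none of the sets $E_i=g^{-1}\psi_i^{-1}(I_i)$ is negligible, then $\psi^{-1}(I_1\times\dots\times I_n)$ has positive measure.
\end{lemma}

\begin{proof}
Fix $i$ and put $u=o_{\psi_i\circ g}$, $f_i=R1_{E_i}$ and $j=\sigma_g(i)$. If $x,y\in E_i$ and $z,w\notin E_i$, then $u(x,y,z)=u(x,y,w)$. Hence
\[
\pm\big(u(x,y,z)-u(x,y,w)\big)\le2-2\cdot1_{E_i}(x)1_{E_i}(y)1_{E_i^c}(z)1_{E_i^c}(w).
\]
Applying $R$ and using \eqref{tensor} and \eqref{back}, we get
\[
|o_{\varphi_j}(x,y,z)-o_{\varphi_j}(x,y,w)|\le2-2f_i(x)f_i(y)(1-f_i(z))(1-f_i(w)).
\]
The left side is $0$ or $2$ almost everywhere. So for typical $x,y$ in the non-null set $\{f_i>0\}$, the function $o_{\varphi_j}(x,y,\cdot)$ is essentially constant on $\{f_i<1\}$. Consequently $f_i=1$ almost everywhere on $\varphi_j^{-1}(J_j)$, where $J_j$ is one of the two open arcs between $\varphi_j(x)$ and $\varphi_j(y)$.

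Now $R1_{\bigcap E_i}\ge\sum_if_i-(n-1)$. The right side equals $1$ on $\varphi^{-1}(J_1\times\dots\times J_n)$, which is non-null because $\varphi$ is full. Hence $\bigcap E_i$ is non-null, and so is its translate by $g$.
\end{proof}

For $x,y\in B_G$ consider the box
\[
\langle x,y\rangle=\{z\in B_G:(x,z,y)\text{ is coherent for }\psi\}.
\]
By \eqref{coherent}, for every $g\in G$ and almost every $(x,y)$, the sets $g\langle x,y\rangle$ and $\langle gx,gy\rangle$ agree up to a null set. Let $N\subset B_G^2$ be the set of pairs whose box is negligible. We do not know that $N$ is measurable, so we let $N^*\supset N$ be a measurable hull. It is $\iota(H)$-invariant up to null sets.

\begin{lemma}\label{spread}
We have $\inf_{g\in G}\nu^2(gN^*)=0$.
\end{lemma}

\begin{proof}
Since $\|c_G\|>A-a$, the coherent triples form a non-null set. By double ergodicity, almost every box is non-null. Let $C_m\subset B_G^m$ be the set of tuples that are in strict positive cyclic order in each coordinate $\psi_i$. By \eqref{coherent} it is $G$-invariant up to null sets. It is non-null by induction on $m\ge3$, since one may append to $(x_1,\dots,x_m)\in C_m$ any point of $\langle x_m,x_1\rangle$.

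Let $(y_0,x_0,\dots,y_n,x_n)\in C_{2n+2}$. For each $i$ the $n+1$ closed arcs $[\psi_i(y_l),\psi_i(x_l)]$ are disjoint. Given $z\in B_G$, each of its $n$ coordinates lies in at most one of the corresponding arcs. So some index $l$ is avoided in all coordinates, which means $z\in\langle x_l,y_l\rangle$. These $n+1$ boxes therefore cover $B_G$, and they cannot all be negligible.

The set $C_{2n+2}$ is the preimage of an open subset of $(\T^n)^{2n+2}$. It is thus a countable union of product sets $\{(x_l,y_l)\in W_l\text{ for all }l\}$ with $W_l\subset B_G^2$ measurable. In each product, some $W_l$ is disjoint from $N$, and hence meets $N^*$ in a null set. Therefore
\[
\prod_{l=0}^n1_{N^*}(x_l,y_l)=0\quad\text{almost everywhere on }C_{2n+2}.
\]
The same holds for every translate $gN^*$. By Lemma \ref{constant}, some sequence $1_{g_jN^*}$ converges weak-$*$ to a constant $t$. The factors above involve disjoint variables, so their product converges to $t^{n+1}$. Hence $t=0$.
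\end{proof}

\begin{proof}[End of the proof of Theorem \ref{coord}]
Let $I_1,\dots,I_n$ be non-empty proper open arcs. Let $W_i$ be the set of pairs $(x,y)$ such that $\psi_i(x),\psi_i(y)$ lie in $I_i$ in increasing order. It is non-null because the law of $\psi_i$ is Lebesgue measure, and $\langle x,y\rangle\subset\psi_i^{-1}(I_i)$ for $(x,y)\in W_i$. By Lemma \ref{spread}, there is $g$ such that $W_i\setminus gN^*$ is non-null for every $i$. For a typical pair $(x,y)$ in this set, $g^{-1}\langle x,y\rangle$ is not negligible. Hence $g^{-1}\psi_i^{-1}(I_i)$ is not negligible, and Lemma \ref{product} shows that $\psi$ is full. The last assertion of the theorem is \eqref{back} for $g=1$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{ell1}, Corollaries \ref{one} and \ref{coker}, and Remark \ref{sharp}}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly 2) implies 1).

Assume 3). Then $G$ acts on the torus of $n$-point sets meeting each circle once. It preserves the sum $O$ of the $n$ orientation cocycles. For a point $s$ of this torus, the bounded Borel cocycle $(g_0,g_1,g_2)\mapsto O(g_0s,g_1s,g_2s)$ defines a class in $H^2_{bc}(G,\R)$. By (C1) its pullback is $-2\sum e(\rho_i)$, which gives 2).

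Assume 1). Choose $\kappa\in H^2_{bc}(G,\R)$ with
\[
\varepsilon:=\Big\|\iota^*\kappa+2\sum_ia_i\,e(\rho_i)\Big\|<\min_ia_i .
\]
By (B4), (C2) and Proposition \ref{joint}, the boundary maps of the $\rho_i$ form a full coordinate system $\varphi$ for $c_H$. Theorem \ref{coord} gives a full coordinate system $\psi$ for $c_G$ and a permutation $\sigma$ with $Ro_{\psi_i}=o_{\varphi_{\sigma(i)}}$.

For $g\in G$, apply Lemma \ref{unique} and (C3) to $\psi$ and $\psi\circ g$. There are a unique permutation $\tau_g$ and unique $\pi_i(g)\in\Homeo$ such that
\[
\psi_{\tau_g(i)}(gx)=\pi_i(g)\,\psi_i(x)\quad\text{for almost every }x\in B_G .
\]
By uniqueness, $g\cdot(s,i)=(\pi_i(g)s,\tau_g(i))$ is an action of $G$ on $S^1\times\{1,\dots,n\}$. If $g_m\to1$, then $\psi\circ g_m\to\psi$ in measure, by continuity of the nonsingular action on $B_G$. As the $o_{\psi_i}$ are distinct, $\tau_{g_m}$ is eventually trivial. Then $\pi_i(g_m)$ tends to the identity in measure, for a measure of full support, and hence uniformly by monotonicity. So the action is continuous, and $G_0=\ker\tau$ is open of finite index.

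The map $R$ is $H$-equivariant, and it sends the $o_{\psi_i}$ to distinct $H$-invariant cocycles. Hence $\iota(H)\subset G_0$. By (C1), the cocycle $\widehat{o_{\psi_i}}\circ\iota$ represents $-2e(\pi_i\circ\iota)$. Theorem \ref{transfer} then gives
\[
e(\pi_i\circ\iota)=e(\rho_{\sigma(i)}).
\]
In particular $\pi_i\circ\iota$ is non-elementary. Its minimal strongly proximal quotient, of degree $k$, has class $k\,e(\rho_{\sigma(i)})$. By (C2), $k=1$ and this quotient is conjugate to $\rho_{\sigma(i)}$. Renumbering the circles, we obtain 3).

Suppose finally that $G/L$ has a finite invariant measure, where $L=\overline{\iota(H)}\subset G_0$. Then so does $G_0/L$. By (B2) applied to $\ell^2(G/G_0)$, the group $G_0$ is ergodic on $B_G^2$. As in Lemma \ref{minimal}, it follows that $\pi_i(G_0)$ can move any proper closed arc into any open arc.

Let $F\subsetneq S^1$ be closed, non-empty and $\pi_i(L)$-invariant. The map $gL\mapsto\pi_i(g)F$ yields a $G_0$-invariant probability measure on the non-empty proper closed subsets of $S^1$. Some proper closed arc contains the random set with probability $\delta>0$. This arc has more than $1/\delta$ disjoint translates, which is impossible. So $\pi_i\circ\iota$ is minimal. The set on which its quotient map is locally constant is open, proper and invariant, hence empty. The quotient map is therefore a homeomorphism.
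\end{proof}

\begin{proof}[Proof of Corollary \ref{one}]
Let $k$ be the degree of the quotient $\rho_{sp}$. Then $e(\rho)=e(\rho_{sp})/k$ has norm $1/(2k)$. Its distance to $V$ is at most this norm, since $0\in V$. Apply Theorem \ref{main} with $n=1$ and $a_1=1/k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coker}]
Suppose that $\sum_{i=1}^na_ie(\rho_i)\in V$ with all $a_i\ne0$. Conjugating an action by a reflection changes the sign of its Euler class, and affects neither disjointness nor virtual extension. So we may assume that all $a_i>0$. By Theorem \ref{main}, each $\rho_i$ virtually extends, namely to the stabilizer of the $i$-th circle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ell1}]
Part 1) follows from Proposition \ref{classes}. For 2), let $K$ be the minimal set for the finitely many actions involved. Consider the triples in $K^3$ whose three points have distinct coordinates in every circle. They form an open conull set on which each orientation cocycle is locally constant. By (B4) and (C2), for real $b_i$ the number $2\|\sum b_ie(\rho_i)\|$ is the maximum of $\sum b_i\,o(x_i,y_i,z_i)$ on this set. Since $K=\prod_CK_C$, this maximum is the sum of the maxima for the separate classes.
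\end{proof}

\begin{proof}[Proof of Remark \ref{sharp}]
(1) Let $H$ be a free lattice in $G=\mathrm{PSL}(2,\R)$, and let $\rho:H\to\mathrm{PSL}(2,\R)$ have dense image. The resulting action is minimal and strongly proximal and does not extend. Yet $\dist(e(\rho),V)\le\|e(\rho)\|=\frac12$.

(2) Take $\mathrm{SU}(1,1)<\mathrm{SU}(2,1)$. Both cohomology spaces are spanned by the bounded K\"ahler class. The restriction is isometric because the Cartan invariant is extremal on the boundary of a complex geodesic. Thus the Euler class of the standard action of $\mathrm{SU}(1,1)$ extends, although $\mathrm{SU}(2,1)$ has no non-trivial continuous action on the circle.

(3) Let $H=\langle s_1,\dots,s_4\mid s_i^2=1\rangle$, and let $\mathcal T$ be its Cayley tree, with edges coloured $1,\dots,4$. Let $G$ be the Burger--Mozes group \cite{BM} of automorphisms whose permutation of the colours at every vertex is trivial or the transposition $(3\,4)$. Then $H$ is a cocompact lattice in $G$. The boundary $\partial\mathcal T$ is amenable and doubly ergodic for every closed group between $H$ and $G$, so it can serve as $B$ in (B4).

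The cyclic orders $1234$ and $1243$ define two actions $\rho_1,\rho_2$ of $H$ as a Fuchsian lattice, generated by the half-turns about the midpoints of the sides of a regular ideal quadrilateral. The boundary cocycle $\omega_i$ of $-2e(\rho_i)$ records, in the $i$-th cyclic order, the orientation of the three colours at the centre of a tripod. The cocycles $\omega_1,\omega_2$ are linearly independent. Since $(3\,4)$ exchanges the two orders, $\omega_1+\omega_2$ is $G$-invariant, so 2) holds. If 3) held, $\omega_1$ would be invariant under a subgroup of index at most two. But its $G$-orbit is infinite, because the permutation of colours can be prescribed independently on each line of $\mathcal T$ coloured $3,4$.
\end{proof}

\begin{thebibliography}{BFS}

\bibitem[AR]{AR} C. Anantharaman-Delaroche and J. Renault, \emph{Amenable groupoids}, Monogr. Enseign. Math. 36, Geneva, 2000.

\bibitem[BFS]{BFS} U. Bader, A. Furman and A. Shaker, \emph{Superrigidity, Weyl groups, and actions on the circle}, arXiv:math/0605276.

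\bibitem[Bu]{Bu} M. Burger, \emph{An extension criterion for lattice actions on the circle}, in: Geometry, rigidity, and group actions, Univ. Chicago Press, 2011; arXiv:0905.0136.

\bibitem[BM]{BM} M. Burger and S. Mozes, \emph{Groups acting on trees: from local to global structure}, Publ. Math. IH\'ES 92 (2000).

\bibitem[Ey]{Ey} P. Eymard, \emph{Moyennes invariantes et repr\'esentations unitaires}, Lecture Notes in Math. 300, Springer, 1972.

\bibitem[Gh]{Gh} \'E. Ghys, \emph{Groups acting on the circle}, Enseign. Math. 47 (2001).

\bibitem[Hu]{Hu} T. Huber, \emph{Rotation quasimorphisms for surfaces}, doctoral thesis, ETH Z\"urich.

\bibitem[Ja]{Ja} S. Janson, \emph{Poset limits and exchangeable random posets}, Combinatorica 31 (2011).

\bibitem[Ka]{Ka} V. A. Kaimanovich, \emph{Double ergodicity of the Poisson boundary and applications to bounded cohomology}, Geom. Funct. Anal. 13 (2003).

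\bibitem[KS]{KS} A. Kirman and D. Sondermann, \emph{Arrow's theorem, many agents, and invisible dictators}, J. Econom. Theory 5 (1972).

\bibitem[Ma]{Ma} G. Margulis, \emph{Free subgroups of the homeomorphism group of the circle}, C. R. Acad. Sci. Paris S\'er. I Math. 331 (2000).

\bibitem[Mo]{Mo} N. Monod, \emph{Continuous bounded cohomology of locally compact groups}, Lecture Notes in Math. 1758, Springer, 2001.

\bibitem[Sa]{Sa} A. Savini, \emph{Parametrized Euler class and semicohomology theory}, arXiv:2101.11971.

\bibitem[Zi]{Zi} R. J. Zimmer, \emph{Amenable ergodic group actions and an application to Poisson boundaries of random walks}, J. Funct. Anal. 27 (1978).

\end{thebibliography}

\end{document}
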